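# The interval count problem is NP-complete, already for two lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interval count of an interval graph or interval order is the least number of distinct lengths in a model of it. We prove that deciding whether the interval count is at most $k$ is NP-complete for every fixed $k\ge2$. The same holds for the number of arc lengths of a circular-arc graph. This determines the complexity of Graham's interval count problem. We also classify the problem for every prescribed finite set $S$ of positive rational lengths. It is polynomial if $S$ consists of one length, or of two lengths one of which divides the other. It is NP-complete in all other cases.

## 1. Introduction

For intervals $I,J$, write $I\prec J$ if every point of $I$ is smaller than every point of $J$. A *model* of a poset assigns closed intervals to its elements so that the order is $\prec$. A model of a graph assigns closed intervals to its vertices so that adjacency is intersection. An *$S$-model* has all its lengths in $S$. The *interval count* is the least number of distinct lengths in a model.

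### Previous results

Models with one length are well understood. On the line they were characterized by Scott and Suppes [15] and Roberts [14], and on the circle by Tucker [19]. Recognition is polynomial in both settings; see [11] for the circle. Pirlot [13] and Soulignac and Terlisky [17] developed their numerical theory through cycles in systems of difference constraints.

Graham asked how many lengths a given interval graph needs. The question was studied by Leibowitz, Assmann and Peck [10] and by Fishburn [6]. The complexity of recognizing interval count at most $k$ has remained open for every $k\ge2$; see [9] for graphs and [2] for orders. The strongest previous results known to me are these.

- Models with lengths in $\{0,1\}$ can be recognized in polynomial time (Skrien [16]; Boyadzhiyska, Isaak and Trenk [4]).
- The two-length problem is polynomial, under a connectivity assumption, if the partition into short and long intervals is given (Joos, Löwenstein, Oliveira, Rautenbach and Szwarcfiter [8]).
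- Orders with a length 1 or 2 prescribed for each element are characterized in [4]. The case in which each element may choose between 1 and 2 is left open there.
- The interval count is computable in polynomial time for some restricted graph classes (Cerioli, Oliveira and Szwarcfiter [5]). Two-length orders of height three are characterized by Biró, Kézdy and Lehel [2].
- NP-hardness is known when the input carries extra numerical data: an arbitrary length for each vertex (Pe'er and Shamir [12]), or a set of pre-drawn intervals (Klavík, Otachi and Šejnoha [9]).

### New results

**Theorem 1.** For every fixed $k\ge2$, each of the following is NP-complete:

1. deciding whether an interval graph has interval count at most $k$;
2. deciding whether an interval order has interval count at most $k$;
3. deciding whether a circular-arc graph has a model with at most $k$ arc lengths.

Call a nonempty finite set of positive rationals *easy* if it is $\{a\}$, or $\{a,\lambda a\}$ with $\lambda$ an integer.

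**Theorem 2.** Fix a nonempty finite set $S$ of positive rationals.

**(a)** If $S$ is easy, one can decide in polynomial time whether a graph, or an order, has an $S$-model.

**(b)** Otherwise both problems are NP-complete. More precisely, from a 3-CNF formula $\Phi$ one can construct in polynomial time an interval order $P$, with incomparability graph $G$, such that:

- if $\Phi$ is satisfiable, then $P$ and $G$ have $S$-models;
- if $\Phi$ is unsatisfiable, then every model of $G$, and hence of $P$, uses more than $|S|$ distinct real lengths.

For example, $\{1,2\}$ is polynomial, while $\{2,3\}$ and $\{1,2,4\}$ are NP-complete.

**Idea of the reduction.** We draw $P$ with lengths from $S$, using both open and closed intervals. To obtain a model we must break the ties between endpoints. The obstructions are cycles, which we call loops. Certain elements, called switches, can be drawn either short or long without changing the order. The two drawings lie on different loops, and choosing them so as to break every loop encodes satisfiability. A scaffold of further intervals ensures that every model with at most $|S|$ lengths makes such a choice.

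## 2. Ties and loops

Write $\ell(I)$ and $r(I)$ for the endpoints of $I$. Let $\mathcal F$ be a finite family of intervals of positive length, each open or closed. Its *tie digraph* has vertex set $\mathcal F$. Whenever $r(I)=\ell(J)$, it has the arc $I\to J$ if $I\cap J=\emptyset$, and the arc $J\to I$ otherwise.

**Lemma 3.** If the tie digraph is acyclic, then $(\mathcal F,\prec)$ has a model with the same lengths in which no right endpoint equals a left endpoint.

*Proof.* Number the intervals in topological order. Translate the closure of the $i$-th one by $i\varepsilon$. For small $\varepsilon>0$, strict inequalities between endpoints persist. A tie $r(I)=\ell(J)$ becomes a gap if $I$ and $J$ were disjoint, and an overlap otherwise. ∎

If all the intervals are closed, every arc points leftwards, so the lemma applies.

Let $U,V$ be words over $S$ that are rearrangements of each other. Starting at an *origin* $o$, lay down end to end open intervals $O_1,\dots,O_t$ whose lengths spell $U$. This is the *open path*. Starting again at $o$, lay down closed intervals $C_1,\dots,C_t$ whose lengths spell $V$. This is the *closed path*. Both paths end at the same point $o'$.

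These intervals are *pieces*. A common endpoint of two consecutive pieces of a path is a *joint*. Add two closed *caps* $K,K'$ with $r(K)=o$ and $\ell(K')=o'$. If the two paths have no common joint, the resulting family is a *loop*. Its tie digraph is the cycle
$$K\to O_1\to\dots\to O_t\to K'\to C_t\to\dots\to C_1\to K.$$

In any model of the order of a loop, the $O_i$ are disjoint and lie in the gap between the caps, while the $C_i$ cover that gap. If $\mu$ denotes length in the model, then
$$\sum_i\mu(O_i)<\sum_i\mu(C_i).\tag{1}$$
Cycle inequalities of this kind are classical [6, 13]. Our two paths play the roles of the nose and hollow walks of [17].

## 3. Switches and their layout

Fix a set $S=\{\rho_1<\dots<\rho_k\}$ that is not easy. Implicit constants may depend on $S$.

Among the pairs of consecutive elements of $S$ with the smallest difference, let $a<b$ be the last.

- **Case I:** $b/a$ is not an integer. Put $c=b$.
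- **Case II:** $b/a$ is an integer. Then $b-a\ge a$, so minimality forces $a=\rho_1$ and $b=\rho_2$. As $S$ is not easy, $c=\rho_3$ exists. Our choice of pair gives $c-b>b-a\ge a$, and hence $c>a+b\ge3a$.

Rescale so that $a$ and $c$ are coprime integers. Then $b$ is also an integer. Theorem 1 needs only Case I, and $S=\{2,3\}$ is a good example to keep in mind.

We may assume that every variable of $\Phi$ occurs exactly twice positively and once negatively. To arrange this, use the standard transformation [18]. Replace the occurrences of a variable by new variables $x_1,\dots,x_t$, add the clauses $\neg x_i\vee x_{i+1}$ cyclically, and negate variables where necessary.

Let $\Phi$ have $n$ variables and $m$ clauses, and put $\theta_j=j/(m+1)$ for $1\le j\le m$.

Each occurrence of a literal gets a *switch*. If the occurrence is in clause $j$, its switch consists of four points, where $s_0$ is an integer to be chosen:
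$$s_1=\begin{cases}s_0+b-a-\theta_j&\text{in Case I,}\\ s_0+a-\theta_j&\text{in Case II,}\end{cases}\qquad s_2=s_1+a,\qquad s_3=s_0+b.$$
In both cases $s_0<s_1<s_2<s_3$. The switch has

- a *long form* $(s_0,s_3)$ and a *short form* $[s_1,s_2]$;
- a *left zone* $(s_0,s_1)$ and a *right zone* $(s_2,s_3)$.

**Proposition 4.** In polynomial time one can place the switches and construct loops, with lengths in $\{a,b,c\}$ and within a segment of length $O(n)$, with the following properties.

- **(L1)** Distinct switches are more than $3\rho_k$ apart. No endpoint of an interval of a loop lies in a zone.
- **(L2)** Each clause has one loop, whose closed path contains the short forms of its occurrences. Each variable has two loops, one for each positive occurrence. The open path of such a loop contains the long forms of that occurrence and of the negative occurrence. A form of a switch is never first or last in a path.
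- **(L3)** Distinct loops have no common endpoint, except that the two loops of a variable share the two endpoints of the long form of its negative occurrence.

The endpoints of variable loops are integers. Those of the loop of clause $j$ lie in $\mathbb Z-\theta_j$.

*Proof.* Put $N=\lceil4\rho_k\rceil$ and give all caps length $c$. Exponents in words denote repetition.

We first describe the two loops $A,B$ of a variable, in coordinates in which its negative occurrence has long form $(0,b)$. Underlined letters are switches. These gadgets are then translated by integers and placed one after another, separated by gaps of length $Nc$. Any two switches will be at least $Nc$ apart.

We then route each clause loop past all the switches. Its fractional part ensures that it shares no endpoint with any other loop. We use the fact that, for coprime positive integers $u,v$, every integer at least $uv$ is a nonnegative integer combination of $u$ and $v$.

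**Case I: variables.** Write $b=qa+d$ with $1\le d\le a-1$.

| loop | origin | open path | closed path |
|---|---|---|---|
| $A$ | $-(N+2)b$ | $b\,\underline b\,b^N\,\underline b\,a^q$ | $a^q\,b^{N+3}$ |
| $B$ | $-a$ | $a\,\underline b\,b^N\,\underline b\,b$ | $b^{N+3}\,a$ |

Congruences here are modulo $b$. The open joints of $A$ are multiples of $b$ or points $b+ia$ with $1\le i<q$. Its closed joints are congruent to $qa$ or are points $-(N+2)b+ia$ with $1\le i<q$. The open joints of $B$ are congruent to $0$, and its closed joints to $-a$. So both are loops.

Every endpoint of $A$ has residue in $\{0,a,\dots,qa\}$. Every endpoint of $B$ has residue $0$ or $b-a$, and $b-a$ is not a multiple of $a$. The endpoints of residue $0$ are at most $b$ in $A$ and at least $0$ in $B$. Hence the only common endpoints are $0$ and $b$.

An endpoint inside a long form equals $s_3-d$ or $s_3-a$. Both lie in $(s_1,s_2)$, so the zones are avoided.

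**Case I: clause $j$.** At each switch, let $p$ be the point of $\mathbb Z-\theta_j$ in $[s_1,s_1+1)$. Thus $p=s_1$ exactly when the switch belongs to clause $j$.

Construct a rightward walk with steps $a$ and $b$. At a switch of clause $j$ it visits consecutively
$$p-b,\quad p,\quad p+a,\quad p+a+b.$$
At any other switch it visits $p-b,\ p,\ p+b$. The remaining stretch between two consecutive switches has integer length at least $(N-3)b\ge ab$, so it can be filled with steps $a$ and $b$.

Let $W$ be the word of this walk and $w$ its starting point. Take origin $w-qa$, closed path $a^qWb$, and open path $bWa^q$. Along $W$, the closed path follows the walk and the open path follows its translate by $d$. Since $0<d<a$, they have no common joint.

Both paths avoid the zones, because
$$p-b+d<s_0,\qquad s_1\le p<p+d<s_2,\qquad p+b>s_3,$$
and at a switch of clause $j$ we also have $p+a=s_2$ and $p+a+d>s_3$. At such a switch the closed path contains $[s_1,s_2]$.

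**Case II: variables.** Choose $e\in\{a,b\}$ with $a+b+e\ne c$. Put $w=-Nc-e$ and $w'=Nc+b$.

| loop | origin | open path | closed path |
|---|---|---|---|
| $A$ | $w-b-c$ | $c\,\underline b\,c^N\,e\,\underline b\,a$ | $a\,c\,b\,b\,e\,c^N$ |
| $B$ | $-c$ | $c\,\underline b\,c^N\,\underline b\,a$ | $a\,c^N\,b\,c\,b$ |

The long forms are $(w-b,w)$, $(0,b)$ and $(w',w'+b)$. The joints are as follows.

- $A$, open: $w-b$; $w+ic$ for $0\le i\le N$; $0$; $b$.
- $A$, closed: $w-b-c+a$; $w-b+a$; $w+a$; $w+a+b$; $a+b-ic$ for $1\le i\le N$.
- $B$, open: $0$; $b+ic$ for $0\le i\le N$; $w'+b$.
- $B$, closed: $a+ic$ for $-1\le i<N$; $w'+a-c$; $w'+a$.

Modulo $c$, the residues $0,a,b,a+b$ are distinct, and $w\equiv-e$ differs from $0$, $a$ and $a+b$. The lists now show that $A$ and $B$ are loops.

A common endpoint of $A$ and $B$ must lie in $[-2c,a+b+c]$. Consider the endpoints in this range other than $0$ and $b$. Those of $A$ have residue $a+b$, or are negative with residue $-e$. Those of $B$ have residue $0$ or $a$, or are positive with residue $b$. So none is shared.

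The only endpoint inside a long form is $s_0+a$, which lies in $(s_1,s_2)$.

**Case II: clause $j$.** Suppose the open path has reached $x$ and the closed path has reached $x+a$. For $i\in\{0,1,2\}$, the *block* $T_i$ appends $ca^i$ to the open path and $a^ic$ to the closed path. It advances both by $c+ia$. It creates no common joint, since $3a<c$.

At each switch, start a block at $x=s_0-a-\theta_j$. Use $T_2$ if the switch belongs to clause $j$, and $T_0$ otherwise. We have $x+a<s_0$ and $x+c>s_3$. At a switch of clause $j$, also $x+2a=s_1$ and $x+3a=s_2$. So the zones are avoided and the required short forms occur.

The remaining stretch between consecutive switches has integer length at least $(N-1)c\ge c(c+a)$. Fill it with blocks $T_0$ and $T_1$, which is possible because $c$ and $c+a$ are coprime. Finally, prepend $a$ to the closed path and append $a$ to the open path. This gives a loop. ∎

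## 4. The reduction

### 4.1 The order

Let $1/\eta$ be $m+1$ times a common denominator of $S$. All lengths in $S$, and all endpoints used so far, belong to $\eta\mathbb Z$. Put $\delta=\eta/(4k)$, and call the elements of $\delta\mathbb Z\setminus\eta\mathbb Z$ *grid points*.

Choose grid points $L<R$ with $R-L=O(n)$ such that all loops lie in $[L+3\rho_k,R-3\rho_k]$. The *scaffold* consists of all closed intervals $I\subseteq[L,R]$ such that

- the endpoints of $I$ are grid points and its length is in $S$;
- $r(I)$ is in no left zone, and $\ell(I)$ is in no right zone.

We use two facts and their mirror images, in which left and right are exchanged.

**(F1)** *Every grid point $p\in[L+\rho_1,R]$ outside the left zones is the right endpoint of a scaffold interval.*

If $p<L+b$, use $[p-\rho_1,p]$. Otherwise use $[p-a,p]$ or $[p-b,p]$. Zones are shorter than $b-a$ and switches are far apart, so $p-a$ and $p-b$ cannot both lie in right zones.

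**(F2)** *Besides the long form, the intervals with an endpoint at $s_0$ are one or two open pieces ending there. Besides the short form, the only interval with an endpoint at $s_1$ is a closed piece ending there.*

This follows from (L2) and (L3).

Choose one form for each switch. Let $\mathcal F$ consist of the chosen forms, all pieces that are not forms of switches, all caps, and the scaffold. Define $P=(\mathcal F,\prec)$, and let $G$ be its incomparability graph.

**The order $P$ does not depend on the chosen forms.** No right endpoint lies in $(s_0,s_1)$, and the only interval ending at $s_1$ is closed. Hence $I$ precedes either form of the switch exactly when $r(I)\le s_0$. Symmetrically, $I$ follows either form exactly when $\ell(I)\ge s_3$.

Slightly shrinking the open intervals and then closing them shows that $P$ is an interval order. It has $O(nm)$ elements and is computable in polynomial time.

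**Lemma 5.** If $\Phi$ is satisfiable, then $P$ has an $S$-model.

*Proof.* By (L3), the tie digraph of all the loops together is a union of directed cycles. They are disjoint, except that the two cycles of a variable share one vertex. So its only directed cycles are the loops themselves. The scaffold has an acyclic tie digraph, since its intervals are closed, and it has no ties with the loops.

Take a satisfying assignment. Choose the long form for each true literal occurrence and the short form for each false one. Every clause loop loses the short form of a true literal. Every variable loop loses the long form of a false literal. The tie digraph of $\mathcal F$ is therefore acyclic, and Lemma 3 applies. ∎

### 4.2 The graph determines the order

The next proof uses Gallai's forcing argument [7].

**Lemma 6.** Every model of $G$ is, up to reflection, a model of $P$.

*Proof.* Take all switches in their short forms. The scaffold interval $Z=[L,L+\rho_1]$ is the unique member of $\mathcal F$ with the smallest right endpoint. We claim that every $I\ne Z$ has the right endpoint of another member in its interior.

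Let $p$ be the largest grid point below $r(I)$. Then $p\ge r(I)-2\delta$ and $p\ge L+\rho_1$. If $p$ is outside the left zones, apply (F1).

Otherwise $p\in(s_0,s_1)$ for some switch, and so $r(I)\in\{s_1,s_1+\delta\}$. If $r(I)=s_1+\delta$, the right endpoint $s_1$ is interior to $I$. If $r(I)=s_1$, then $I$ is a closed piece, and $\ell(I)<s_0$ by (L1) and (F2). The right endpoint $s_0$ is then interior to $I$. This proves the claim.

Now let $I\prec I'$. Iterating the claim gives a path in $G$ from $I$ to $Z$ with decreasing right endpoints. None of its vertices is equal or adjacent to $I'$. In any model of $G$, therefore, $I$ and $Z$ lie on the same side of $I'$.

By the mirror argument, $I'$ and $Z'=[R-\rho_1,R]$ lie on the same side of $Z$. Thus $I$ is left of $I'$ in the model if and only if $Z$ is left of $Z'$. The latter condition does not depend on $I$ and $I'$. ∎

### 4.3 The scaffold controls the lengths

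**Lemma 7.** Consider a model of $P$ whose lengths $\mu(\cdot)$ lie in a set $\{\lambda_1<\dots<\lambda_k\}$ of reals. Let $I$ be a piece that is not a form of a switch and was drawn with length $\rho_t$. If $I$ is open, then $\mu(I)\ge\lambda_t$. If $I$ is closed, then $\mu(I)\le\lambda_t$.

*Proof.* All coordinates below refer to the drawing $\mathcal F$. For $J\subset J'$, call $(\ell(J'),\ell(J))$ the *left margin* and $(r(J),r(J'))$ the *right margin*. A left margin is *good* if it contains a grid point outside the left zones. A right margin is good if it contains a grid point outside the right zones. Write $J\sqsubset J'$ if both margins are good.

All margins used below lie in the range of (F1). So $J\sqsubset J'$ yields elements $X\prec J\prec Y$ with $X$ and $Y$ both meeting $J'$. This forces $\mu(J)<\mu(J')$.

Every margin of length at least $b-a-2\delta$ is good. Indeed, its first and last grid points are at least $b-a-6\delta$ apart. A zone has length at most $b-a-\eta$, and $\eta\ge8\delta$. So these two points do not lie in the same zone. By (L1), they do not lie in zones of different switches either.

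*Open pieces.* Let $I=(u,v)$. It suffices to find a $\sqsubset$-chain of $t-1$ intervals below $I$. By (L1) and (F2), neither $(u,u+\eta)$ nor $(v-\eta,v)$ meets a zone, and $I$ contains every zone it meets.

If $I$ contains no left zone, take
$$J_i=[\,u+2i\delta,\ u+2i\delta+\rho_{t-i}\,],\qquad 1\le i<t.$$
These are scaffold intervals. Put $J_0=I$. The left margin of $J_i$ in $J_{i-1}$ is good because it contains $u+(2i-1)\delta$. The right margin has length $\rho_{t-i+1}-\rho_{t-i}-2\delta\ge b-a-2\delta$, so it is good too. If $I$ contains no right zone, use the mirror construction at $v$.

Otherwise $I$ contains both zones of one switch, with $u<s_0$ and $v>s_3$. Its length exceeds $b$, so we are in Case II and $t=3$. Use the scaffold intervals in the chain
$$[s_1-2\delta,\ s_2-2\delta]\ \sqsubset\ [s_0-2\delta,\ s_3-2\delta]\ \sqsubset\ I.$$
The first relation is witnessed by the grid points $s_0-\delta$ and $s_2-\delta$. The second is witnessed by $s_0-3\delta$ and $s_3+\delta$.

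*Closed pieces.* Let $I=[u,v]$. It suffices to find a chain of $k-t$ intervals above $I$. By (L1) and (F2), neither $(u-\eta,u)$ nor $(v,v+\eta)$ meets a zone.

If $(v,u+\rho_k)$ meets no left zone, take
$$J_i=[\,u-2i\delta,\ u-2i\delta+\rho_{t+i}\,],\qquad 1\le i\le k-t.$$
These are scaffold intervals, and the margins are good as before. If $(v-\rho_k,u)$ meets no right zone, use the mirror construction.

One of these alternatives holds. Otherwise a right zone would be followed by a left zone within distance $2\rho_k$. They would belong to different switches, contrary to (L1). ∎

**Lemma 8.** If $G$ has a model with at most $k$ distinct lengths, then $\Phi$ is satisfiable.

*Proof.* By Lemma 6 we may assume that it is a model of $P$. Choose $\lambda_1<\dots<\lambda_k$ to include all its lengths. Write $a=\rho_h$ and $b=\rho_{h+1}$. Call a switch *on* if its length in the model is at least $\lambda_{h+1}$. Otherwise call it *off*; its length is then at most $\lambda_h$.

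Suppose that, in some loop, all switches of the open path are on and all switches of the closed path are off. Each letter $\rho_t$ occurs equally often in the two paths, say $n_t$ times. Lemma 7 gives
$$\sum_i\mu(O_i)\ \ge\ \sum_t n_t\lambda_t\ \ge\ \sum_i\mu(C_i),$$
contradicting (1).

Applied to the clause loops, this shows that every clause has an occurrence that is on. Applied to the variable loops, it shows that no variable has both a positive and a negative occurrence on. Set a variable to true exactly when one of its positive occurrences is on. Every occurrence that is on is then true, so $\Phi$ is satisfied. ∎

**Proof of Theorems 2(b) and 1.** All the problems are in NP. Guess the order of the endpoints and an assignment of the elements to $k$ length classes, or to the lengths in $S$. On the circle, normalize the circumference to 1 and list the endpoints from a fixed point. What remains is the feasibility of a system of linear equations and inequalities.

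Lemmas 5 and 8 prove Theorem 2(b). Taking $S=\{2,3,\dots,k+1\}$ gives parts 1 and 2 of Theorem 1.

For part 3, add an isolated vertex to $G$. Cutting a circular-arc model at the arc of that vertex gives an interval model of $G$. Conversely, any interval model of $G$ fits on a large circle with room for one more arc of a length already used. ∎

## 5. The polynomial cases

We now prove Theorem 2(a). The one-length case is classical [14, 15]. So let $S=\{1,\lambda\}$ for a fixed integer $\lambda\ge2$, and let $n$ be the number of elements. Inputs that are not interval graphs or interval orders are rejected first.

A *clique order* of an interval graph is an ordering of its maximal cliques in which the cliques containing any given vertex are consecutive. It defines a poset: $x\prec y$ if the last clique of $x$ precedes the first clique of $y$. This is the standard bijection between the clique orders of a graph and the interval orders with that incomparability graph [6]. It is computable in polynomial time in both directions.

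### 5.1 Orders

Let $P$ have clique order $Q_1,\dots,Q_t$. By Lemma 3 it suffices to consider models without ties between left and right endpoints.

In such a model, let $\mathcal L_f$ be the set of left endpoints of the elements whose first clique is $Q_f$. Let $\mathcal R_f$ be the set of right endpoints of those whose last clique is $Q_f$. These sets are nonempty, and we can choose separating points
$$z_0<\mathcal L_1<z_1<\mathcal R_1<z_2<\dots<\mathcal R_t<z_{2t}.$$
Conversely, any placement of the endpoints in this pattern is a model.

If $x$ has first clique $Q_f$ and last clique $Q_g$, put $i(x)=2f-1$ and $j(x)=2g-1$. Given the points $z_p$, the element $x$ can be placed with length $\rho$ exactly when
$$z_{j(x)}-z_{i(x)}<\rho<z_{j(x)+1}-z_{i(x)-1}.\tag{2}$$
So we must find an increasing sequence $z$ such that each element satisfies (2) for some $\rho\in\{1,\lambda\}$. We may also require
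$$0<z_{p+1}-z_p<\lambda+1,\tag{3}$$
since shrinking a longer gap to $\lambda+\frac12$ preserves (2). All the inequalities are strict, so a solution can be perturbed to make every difference $z_q-z_p$ with $p\neq q$ a non-integer.

If $i(y)<i(x)$ and $j(x)<j(y)$, call $x$ *inner* and $y$ *outer*. Inner elements must have length 1 and outer elements length $\lambda$. Reject if some element is both. Call an element *free* if it is neither.

Sort the elements lexicographically by $(i,j)$. If $x$ is free, every earlier element has both indices at most those of $x$. Every later element has both indices at least those of $x$. Thus the conditions before and after $x$ share only variables with indices in
$$D(x)=\{i(x)-1,\dots,j(x)+1\}.$$

The *type* of $z$ at $x$ is the array $\tau_{pq}=\lfloor z_q-z_p\rfloor$, for $p<q$ in $D(x)$. This is essentially the region equivalence of Alur and Dill [1]. Types have two useful properties.

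*There are $O(n^2)$ candidate types when $x$ has length 1.* Write $i=i(x)$ and $j=j(x)$. Since $z_j-z_i<1$, all entries with $i\le p<q\le j$ vanish. The sequence $\tau_{i-1,i},\dots,\tau_{i-1,j}$ starts in $\{0,\dots,\lambda\}$ and increases at most once, by one. The same holds for $\tau_{j,j+1},\dots,\tau_{i,j+1}$. The one remaining entry is at most $2\lambda+2$. So we can list all candidates.

*Solutions of the same type can be glued.* Suppose that $z$ and $z'$ have the same type at $x$, and that neither has an integer difference on $D(x)$. Then the map $z'_p+u\mapsto z_p+u$, for $p\in D(x)$ and $u\in\mathbb Z$, preserves order. Extend it piecewise linearly to an increasing bijection $\varphi$ of $\mathbb R$. We have $\varphi(v+1)=\varphi(v)+1$. Hence $\varphi$ preserves every inequality comparing a difference with an integer, including (2) and (3).

Build an acyclic digraph with a source, a sink, and a node $(x,\tau)$ for each free $x$ and each candidate type $\tau$. For $x$ before $y$, put an arc from $(x,\tau)$ to $(y,\tau')$ if the following system in $z_{i(x)-1},\dots,z_{j(y)+1}$ is feasible:

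- the inequalities (3);
- the inequalities $\tau_{pq}<z_q-z_p<\tau_{pq}+1$ on $D(x)$, and likewise for $\tau'$ on $D(y)$;
- condition (2) with $\rho=1$ for $x$, for $y$, and for the inner elements between them;
- condition (2) with $\rho=\lambda$ for all other elements between them.

Define arcs from the source and to the sink in the same way. The source precedes all elements, and its variables start at $z_0$. The sink follows all elements, and its variables end at $z_{2t}$. Neither imposes conditions of its own. There are polynomially many arcs to test, each by a linear feasibility problem.

A solution $z$ yields a source–sink path: list the free elements of length 1 together with their types. Conversely, given a path, take a solution for each arc. Proceeding from left to right, apply a map $\varphi$ to each so that it agrees with the previous one on their shared variables. This gives a global solution. So the problem for orders is polynomial.

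### 5.2 Graphs

We use the theorem of Booth and Lueker [3]. Given subsets of a finite set, one can decide in polynomial time whether some ordering makes all of them consecutive, and find one. The set of all such orderings is described by a rooted PQ-tree. They are exactly the leaf orders obtained by arbitrarily permuting the children of P-nodes and reversing the children of Q-nodes.

**Lemma 9.** Suppose two clique orders of a connected graph have the same first clique and the same last clique. If the poset defined by one has a $\{1,\lambda\}$-model, so does the poset defined by the other.

*Proof.* In the PQ-tree, we can pass from one order to the other by reversing Q-nodes and swapping adjacent children of P-nodes, without moving a subtree that contains an end leaf. Each such operation can be performed by mirroring the whole affected segment and then mirroring each moved child back. All intermediate orders are clique orders. So we may assume that the two orders differ by reversing one segment $\mathcal B$ that contains neither end clique.

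Both orders are clique orders. Hence the set of cliques of each vertex is disjoint from $\mathcal B$, contains $\mathcal B$, or is a proper subset of $\mathcal B$. Let $M$ be the set of vertices of the last kind.

By connectivity, some vertex lies in the first clique of $\mathcal B$ and in the preceding clique. It therefore lies in all the cliques of $\mathcal B$. The same holds at the other end. Each vertex of $M$ misses an end clique of $\mathcal B$, so it is inner and has length 1.

If $M$ is empty, the two posets coincide. Otherwise, let $[u,v]$ be the convex hull of the intervals of $M$ in the given model. Their smallest right endpoint is $u+1$ and their largest left endpoint is $v-1$. Reflect these intervals about $(u+v)/2$.

The reflection preserves the hull, the smallest right endpoint and the largest left endpoint. So each interval outside $M$ still precedes all of $M$, follows all of $M$, or meets all of $M$, as before. The order within $M$ is reversed. This is the required model. ∎

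To test a graph, treat its components separately. Complete components are trivial. In any other component, try every pair of distinct maximal cliques $Q,Q'$. Look for a clique order with these two ends, by additionally requiring that all cliques except $Q$ be consecutive, and likewise all cliques except $Q'$. If one exists, run the algorithm of Section 5.1 on it.

By Lemma 9, the component has an $S$-model exactly when one of these $O(n^2)$ tests succeeds. This proves Theorem 2(a). ∎

## 6. Consequences

Theorem 2(b) with $S=\{2,3\}$ shows that it is NP-hard to distinguish interval count at most 2 from interval count at least 3. Unless P = NP, the interval count therefore has no polynomial-time approximation with ratio below $3/2$.

For one length, non-representability has short certificates: the claw in an interval graph [14], or the two disjoint cycles of [17] in the synthetic graph of a proper circular-arc model. By Theorem 1, unless NP = coNP, no characterization by polynomially checkable obstructions exists for any fixed number $k\ge2$ of lengths.
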